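\documentclass{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Conj*}{Conjecture}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{Thm}{section}

\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\KK}{{\mathbb K}}

\begin{document}

\title[The Casas-Alvero conjecture without valuations]
{The Casas-Alvero conjecture in degrees $p^k$ and $2p^k$ without schemes or
valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casas-Alvero conjectured that, in characteristic zero, a monic polynomial of
degree $d$ that shares a zero with each of its first $d-1$ derivatives has only
one distinct zero. This is known when $d$ is a prime power or twice a prime
power. The original proof uses the properness of a projective scheme over $\ZZ$,
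and a shorter one uses an extension of the $p$-adic valuation to $\CC$. We give
a self-contained proof of about a page that needs neither. It comes down to the
fact that an integer matrix congruent to the identity modulo $p$ has nonzero
determinant.

The same argument yields, for each such degree, an explicit nonzero integer that
is divisible by every characteristic in which the statement fails.
\end{abstract}

\maketitle

\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}

Let $P$ be a polynomial in one variable over a field $\KK$. Its Hasse
derivatives $P_0=P,P_1,P_2,\ldots$ are defined by the expansion
$P(X+T)=\sum_i P_i(X)T^i$. They commute with translations of $X$, and in
characteristic zero $i!\,P_i$ is the ordinary $i$th derivative.

The following problem arose from the work of Casas-Alvero on polar germs of
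plane curves \cite{CA}.

\begin{Conj*}[Casas-Alvero]
  Suppose that $\KK$ has characteristic $0$. A monic $P\in\KK[X]$ of degree
  $d\ge1$ shares a nonconstant factor with each of $P_1,\ldots,P_{d-1}$ exactly
  when it has the form $(X-\alpha)^d$ with $\alpha\in\KK$.
\end{Conj*}

If $P=(X-\alpha)^d$, then $P_i=\binom di(X-\alpha)^{d-i}$, so only the converse
needs proof. The general argument of Ghosh \cite{Ghosh} is, in its current
version, conditional on an analytic hypothesis. It also uses the case $d=2^k$ of
the following result of Graf von Bothmer, Labs, Schicho and van de Woestijne
\cite{GLSW}.

\begin{Thm*}
  For every prime $p$ and every integer $k\ge0$, the Conjecture is true in the
  degrees $p^k$ and $2p^k$, over every field of characteristic $0$.
\end{Thm*}

The proof in \cite{GLSW} settles the problem in characteristic $p$, and returns
to characteristic $0$ by the properness of a weighted projective scheme defined
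by resultants. Marashdeh \cite{Mar} recently shortened the first step, while
quoting the second. Draisma and de Jong \cite{DdJ} replaced the geometry by
valuations, and the simplest earlier proof that we know is the version of their
argument given by Castryck, Laterveer and Ouna\"ies \cite[(3.1)--(3.3)]{CLO}.
There one extends the $p$-adic valuation from $\QQ$ to $\CC$, rescales $P$ so
that the least valuation of a zero is $0$, and estimates the coefficients one
after another.

Each of these proofs thus depends on a general theorem, either properness or the
extension theorem for valuations, that lies much deeper than the rest of the
argument. In Section \ref{sec:proof} we prove the Theorem without any such
input. We keep the induction on the coefficients, which is due to \cite{GLSW},
but carry it out in the additive groups spanned by the monomials of a fixed
degree in the zeros of $P$. Divisibility by $p$ already makes sense in these
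groups, so no valuation has to be constructed and nothing has to be rescaled.
The proof then ends with the pigeonhole principle and one determinant.

Sections \ref{sec:positive} and \ref{sec:computations} are not needed for the
Theorem. They show what this determinant says about positive characteristic, and
evaluate it in degrees $3$ and $4$.

\subsection*{Notation and conventions.}
We always take $P=X^d+a_1X^{d-1}+\ldots+a_d$. For $1\le j\le d$, the binomial
theorem gives
\begin{equation}\label{eq:hasse}
  P_{d-j}=\binom dj X^j+\sum_{i=1}^{j-1}\binom{d-i}{j-i}a_iX^{j-i}+a_j .
\end{equation}
Given $x_1,\ldots,x_d\in\KK$, we let $L_n$ be the set of all \emph{integer}
linear combinations of the monomials of degree \emph{exactly} $n$ in
$x_1,\ldots,x_d$. Each $L_n$ is an additive subgroup of $\KK$, and
$L_mL_n\subseteq L_{m+n}$. The letter $p$ denotes a prime number.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
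\section{Staying in characteristic zero, or No Place Like Home}
\label{sec:proof}

In this section $\KK$ has characteristic $0$. We begin with the observation that
takes the place of properness and of valuations.

\begin{Prop}\label{prop:vanish}
  If $x_1,\ldots,x_d\in\KK$ satisfy $x_i^d\in pL_d$ for all $i$, then they are
  all zero.
\end{Prop}

\begin{proof}
  Let $v$ be the column vector that lists the monomials of degree $d^2$ in
  $x_1,\ldots,x_d$. Each of them contains some factor $x_i^d$, and so lies in
  $pL_{d^2}$. Hence $v=pAv$ for a square integer matrix $A$. The integer
  $\det(I-pA)$ is $1$ modulo $p$, so it is nonzero in $\KK$. Therefore $v=0$,
  and in particular $x_i^{d^2}=0$ for all $i$.
\end{proof}

Next, we express the coefficients of $P$ by means of zeros of its derivatives.

\begin{Prop}\label{prop:coeff}
  Let $q=p^k$ divide $d$. For $j=1,\ldots,d$, let $x_j\in\KK$ be a zero of
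  $P_{d-j}$, and suppose that $x_j=0$ whenever $q\mid j$. Then $a_j\in pL_j$ for
  $j=1,\ldots,d$.
\end{Prop}

\begin{proof}
  By \eqref{eq:hasse},
  \begin{equation}\label{eq:rec}
    -a_j=\binom dj x_j^j+\sum_{i=1}^{j-1}\binom{d-i}{j-i}a_ix_j^{j-i}.
  \end{equation}
  As $q$ divides $d\binom{d-1}{j-1}=j\binom dj$, either $p\mid\binom dj$, or
  $q\mid j$ and hence $x_j=0$. In both cases the first term on the right lies in
  $pL_j$. The remaining terms lie there by induction on $j$.
\end{proof}

The two Propositions combine to give the main result.

\begin{Thm*}
  For every prime $p$ and every integer $k\ge0$, the Conjecture is true in the
  degrees $p^k$ and $2p^k$, over every field of characteristic $0$.
\end{Thm*}

\begin{proof}
  Let $q=p^k$ and $d\in\{q,2q\}$, and let $P$ share a factor with each of
  $P_1,\ldots,P_{d-1}$. Working in a splitting field of $P$, choose a common
  zero $x_j$ of $P$ and $P_{d-j}$ for $j=1,\ldots,d$. Since $P_0=P$, we may take
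  $x_d=x_q$, and after translating $X$ we may assume that $x_d=x_q=0$.

  No index other than $q$ and $d$ is a multiple of $q$, so Proposition
  \ref{prop:coeff} gives $a_j\in pL_j$ for all $j$. From $P(x_i)=0$ we obtain
  $$
    x_i^d=-a_1x_i^{d-1}-\ldots-a_d\in pL_d\qquad(i=1,\ldots,d).
  $$
  By Proposition \ref{prop:vanish} all $x_i$ vanish, and then \eqref{eq:rec}
  shows that $P=X^d$. Thus the original polynomial is $(X-\alpha)^d$ for some
  $\alpha$. Its coefficient $-d\alpha$ lies in $\KK$, and hence so does
  $\alpha$.
\end{proof}

\begin{Rem}
  The ingredients have earlier sources. Moving $x_q$ to the origin, which treats
  both degrees at once, is taken from \cite[(3.3)]{CLO}. The recursion
  \eqref{eq:rec} is that of the Abel--Goncharov polynomials; see \cite{Massri}
  and \cite{Mar} for its use in this problem. The proof of Proposition
  \ref{prop:vanish} is the determinant trick familiar from Nakayama's lemma
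  \cite[Chapter 2]{AM}, applied to a matrix of the kind used in classical
  elimination theory \cite{Mac}. What we have not found in the literature is the
  use of the groups $L_n$ to join these steps directly. It is essential here to
  keep the degrees apart, because the ring $\ZZ[x_1,\ldots,x_d]$ may well
  contain $1/p$.
\end{Rem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Bad Primes in Positive Characteristic}
\label{sec:positive}

A prime $\ell$ is called \emph{bad} for $d$ if the statement of the Conjecture
fails in degree $d$ over some algebraically closed field of characteristic
$\ell$. For the degrees in the Theorem, it is shown in \cite{GLSW} that only
finitely many primes are bad, and that $p$ is not one of them. Both facts can be
read off from our proof, since the matrix $A$ can be chosen independently of $P$
and $\KK$.

Let $q=p^k>1$ and $d\in\{q,2q\}$. For $1\le j\le d$, let $Y_j$ be an
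indeterminate if $q\nmid j$, and put $Y_j=0$ otherwise. There are $n=d-d/q$
indeterminates. Define integer polynomials in them by $c_0=1$ and
$$
  c_j=-\sum_{i=0}^{j-1}\binom{d-i}{j-i}c_iY_j^{j-i}\quad(1\le j\le d),
  \qquad
  F_i=\sum_{j=0}^d c_jY_i^{d-j}\quad(q\nmid i).
$$
Each $F_i$ is homogeneous of degree $d$. Put $N=n(d-1)+1$. For every monomial
$m$ of degree $N$, let $i$ be the least index of an indeterminate with
$Y_i^d\mid m$. Let $M$ be the square matrix, with rows and columns indexed by
these monomials, whose row $m$ lists the coefficients of $(m/Y_i^d)F_i$.

\begin{Prop}\label{prop:bad}
  The integer $D=\det M$ is congruent to $1$ modulo $p$, and every bad prime for
  $d$ divides $D$.
\end{Prop}

\begin{proof}
  Apply Proposition \ref{prop:coeff} to the polynomial $\sum_j c_jX^{d-j}$ over
  the field $\QQ(Y_1,\ldots,Y_d)$, with $x_j=Y_j$. It shows that all
  coefficients of $c_1,\ldots,c_d$ are multiples of $p$. Hence $F_i\equiv Y_i^d$
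  and $M\equiv I$ modulo $p$.

  Now let $\KK$ be algebraically closed, with $D\ne0$ in $\KK$, and let $P$
  share a zero with each of $P_1,\ldots,P_{d-1}$. Choose $x=(x_1,\ldots,x_d)$
  and translate as in the proof of the Theorem. Equation \eqref{eq:rec} holds in
  any characteristic, so $a_j=c_j(x)$ and $F_i(x)=P(x_i)=0$. The vector of
  monomials of degree $N$, evaluated at $x$, therefore lies in the kernel of
  $M$. It follows that $x=0$ and $P=X^d$.
\end{proof}

\begin{Rem}
  Schaub and Spivakovsky \cite{SS} characterise the bad primes in any degree by
  the maximal minors of a family of $d^{d-1}$ Macaulay matrices, and they bound
  these primes under the assumption that the Conjecture holds in degree $d$.
  Proposition \ref{prop:bad} uses a single square matrix, which is visibly
  nonsingular. On the other hand, it gives only a necessary condition for a
  prime to be bad.
\end{Rem}

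%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Computations in small degrees}
\label{sec:computations}

The matrix $M$ has $\binom{nd}{n-1}$ rows, so evaluating $D$ soon becomes
expensive. When $n=2$, however, $M$ is the Sylvester matrix of two binary forms,
and $D$ is their resultant.

For $d=q=3$, write $y=Y_1$ and $z=Y_2$. Then $c_1=-3y$ and $c_2=6yz-3z^2$, so
that
$$
  F_1=-2y^3+6y^2z-3yz^2,\qquad F_2=z^2(3y-2z).
$$
Hence $D=F_1(1,0)^2\,F_1(-2,-3)=-2^3$.

For $d=4$ and $q=2$, write $y=Y_1$ and $z=Y_3$. Then $c_1=-4y$, $c_2=0$ and
$c_3=12yz^2-4z^3$, so that
$$
  F_1=-3y^4+12y^2z^2-4yz^3,\qquad F_3=z^3(8y-3z).
$$
Hence $D=F_1(1,0)^3\,F_1(-3,-8)=-3^4\cdot5^2\cdot7$.

In these two cases the prime factors of $D$ are exactly the known bad primes,
namely $2$ in degree $3$, and $3$, $5$, $7$ in degree $4$; see
\cite[(1.7)]{CLO}.

\end{document}
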